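\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OL}{\mathcal{OL}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prim}{Prim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[The optimal $\OL_\infty$ constant]
{The optimal $\OL_\infty$ constant for nuclear $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
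\subjclass{Primary 46L07 and 46L05; Secondary 47L25}

\begin{abstract}
We determine the largest value of the invariant $\OL_\infty$ of Junge, Ozawa
and Ruan. Every nuclear $C^*$-algebra $\A$ satisfies
\[
\OL_\infty(\A)\le \frac{1+\sqrt5}{2},
\]
and equality holds whenever $\A$ is unital and has no non-zero quasi-diagonal
quotient, in particular for the Cuntz algebras. The best earlier bound was $3$,
and the bound $2$ had been conjectured.

We also show that a unital $C^*$-algebra with
$\OL_\infty(\A)<\frac{1+\sqrt3}{2}$ is a strong NF algebra. Thus the value $1$
is isolated, and the $\OL_{\infty,1^+}$ and rigid $\OL_{\infty,1^+}$ structures
coincide on unital $C^*$-algebras. This answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with how closely a nuclear $C^*$-algebra, viewed as an
operator space, locally resembles a finite-dimensional $C^*$-algebra.

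Let us recall the terminology of Effros and Ruan \cite{ER}. A $C^*$-algebra $\A$
is an $\OL_{\infty,\la}$ \emph{space} if each of its finite-dimensional subspaces
lies in a subspace $F\subseteq\A$ with $d_{cb}(F,\B)<\la$ for some
finite-dimensional $C^*$-algebra $\B$. Here $d_{cb}$ is the completely bounded
Banach--Mazur distance. The infimum of these $\la$ is denoted by
$\OL_\infty(\A)$, and $\A$ is an $\OL_{\infty,1^+}$ \emph{space} when
$\OL_\infty(\A)=1$. It is a \emph{rigid} $\OL_{\infty,1^+}$ \emph{space} if its
finite subsets can be approximated from the ranges of complete isometries
$\B\to\A$. If these complete isometries can be taken completely positive, then
$\A$ is a \emph{strong NF algebra} in the sense of Blackadar and Kirchberg
\cite{BK1}.

Junge, Ozawa and Ruan \cite{JOR} introduced the invariant $\OL_\infty$. By a
theorem of Pisier \cite{Pi} it can be finite only on nuclear $C^*$-algebras, and
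the main theorem of \cite{JOR} is the converse estimate $\OL_\infty(\A)\le6$.
Junge, Nielsen, Ruan and Xu \cite{JNRX} lowered the constant to $3$, which to our
knowledge is the best bound in the literature. The bound $2$ is Conjecture 6.4 of
\cite{JOR}. In the other direction, \cite[Theorem 3.4]{JOR} gives
$\OL_\infty(\A)\ge\sqrt\ga=1.272\ldots$ for unital $\A$ which are not stably
finite. Here and throughout,
\[
\ga=\frac{1+\sqrt5}{2}=1.618\ldots .
\]
Our first result proves the conjecture and identifies the best constant.

\begin{theorem}\label{T1}
Every nuclear $C^*$-algebra $\A$ satisfies $\OL_\infty(\A)\le\ga$. For the Cuntz
algebras we have $\OL_\infty({\mathcal O}_n)=\ga$ $(2\le n\le\infty)$.
\end{theorem}

The upper estimate is proved in \S2. We compress $\A$ to rectangular corners in
finitely many irreducible representations, and make these corners square by
adding suitably placed columns. The lower estimate, in \S3, comes from a
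$2\times2$ matrix inequality for unitaries.

The invariant is closely related to quasi-diagonality. Recall that $\A$ is
\emph{quasi-diagonal} if for every finite set $\F\subseteq\A$ and $\e>0$ there are
a representation $\pi$ and a finite-rank projection $P$ such that
\begin{equation}\label{qd}
\|[P,\pi(x)]\|<\e\quad\mbox{and}\quad\|P\pi(x)P\|>\|x\|-\e\qquad(x\in\F).
\end{equation}
Equivalently, $\A$ admits completely positive contractions into
finite-dimensional $C^*$-algebras which are asymptotically multiplicative and
asymptotically isometric (see \cite[Chapter 7]{BO}). If $P$ can be chosen in
$\pi(\A)''$, then $\A$ is \emph{inner quasi-diagonal}. A separable $C^*$-algebra
is strong NF exactly when it is nuclear and inner quasi-diagonal
\cite[Theorem 4.5]{BK2}. It was shown in \cite[Theorem 3.2]{JOR} that unital
algebras with $\OL_\infty(\A)=1$ are quasi-diagonal. In \S4 we obtain
quasi-diagonality from much weaker hypotheses.

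\begin{theorem}\label{T2}
Let $\A$ be a unital nuclear $C^*$-algebra.
\begin{itemize}
\item[(i)] If $\OL_\infty(\A)<\ga$, then $\A$ has a non-zero quasi-diagonal
quotient.
\item[(ii)] If $\OL_\infty(\A)<2\cos\frac{2\pi}{9}=1.532\ldots$, then $\A$ is
quasi-diagonal.
\end{itemize}
\end{theorem}

Separable simple nuclear quasi-diagonal algebras are strong NF \cite{BK2}.
Theorems \ref{T1} and \ref{T2} therefore give, for every separable simple unital
nuclear $C^*$-algebra,
\[
\OL_\infty(\A)=
\begin{cases}1&\mbox{if $\A$ is quasi-diagonal,}\\ \ga&\mbox{otherwise.}\end{cases}
\]

For non-simple algebras quasi-diagonality does not force the value $1$. Eckhardt
\cite{E1} gave the first examples, and proved that a separable unital algebra with
$\OL_\infty(\A)<1.005$ has a separating family of stably finite irreducible
representations. Question 6.1 of \cite{JOR} asks whether a unital algebra with
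$\OL_\infty(\A)=1$ must be a rigid $\OL_{\infty,1^+}$ space. Eckhardt \cite{E2}
confirmed this for algebras with a finite separating family of primitive ideals.
In \S5 we settle the general case, with an explicit gap.

\begin{theorem}\label{T3}
For a unital $C^*$-algebra $\A$, the following are equivalent:
\begin{itemize}
\item[(i)] $\A$ is a strong NF algebra;
\item[(ii)] $\A$ is a rigid $\OL_{\infty,1^+}$ space;
\item[(iii)] $\OL_\infty(\A)=1$;
\item[(iv)] $\OL_\infty(\A)<\frac{1+\sqrt3}{2}=1.366\ldots$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) is from \cite{JOR}. Examples, the non-unital case
and the questions we leave open are discussed in \S6.

We use the same symbol for a linear map and its matrix amplifications, and ideals
are closed and two-sided. We refer to \cite{Pa} for completely bounded maps and to
\cite{BO} for the standard properties of nuclear $C^*$-algebras.

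\section{The upper estimate}

As in \cite{JOR}, we work in the second dual. Since nuclear $C^*$-algebras are
locally reflexive, the following result allows us to return to $\A$.

\begin{theorem}[{\cite[Theorem 4.3]{JOR}}]\label{locref}
Let $\A$ be a locally reflexive $C^*$-algebra and $\B$ a finite-dimensional
$C^*$-algebra. Suppose that $\tilde F\subseteq\A^{**}$ satisfies
$d_{cb}(\tilde F,\B)<\la$ and contains a subspace $E$ of $\A$. Then there is a
subspace $F$ with $E\subseteq F\subseteq\A$ and $d_{cb}(F,\B)<\la$.
\end{theorem}

If $\pi_1,\dots,\pi_k$ are pairwise inequivalent irreducible representations of
$\A$ on $H_1,\dots,H_k$, we regard $\oplus_i\B(H_i)$ as a direct summand of
$\A^{**}$. Compressions to finite-rank projections in such summands are the basic
tool of \cite{BK2}. We need to know that nuclear approximations can be factored
through them.

\begin{lemma}\label{compress}
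Let $\A$ be nuclear, let $E\subseteq\A$ be finite-dimensional and let $\e>0$.
There are $\pi_1,\dots,\pi_k$ as above, a finite-rank projection
$q=\oplus_iq_i\in\oplus_i\B(H_i)$ with $q_i=1$ whenever $\dim H_i<\infty$, and a
complete contraction $\be:q\A^{**}q\to\A$ such that
\[
\|\be(qxq)-x\|\le\e\|x\|\qquad(x\in E).
\]
\end{lemma}

\begin{proof}
Choose complete contractions $\al_0:\A\to M_n$ and $\be_0:M_n\to\A$ with
$\|\be_0\al_0(x)-x\|\le\frac\e2\|x\|$ on $E$. The norm of an element of $M_n(\A)$
is the supremum of the norms of its finite-rank compressions in irreducible
representations. Since the unit sphere of $M_n(E)$ is compact, we can find $q$ with
\[
\|x\|\le(1+\tfrac\e2)\|(1_n\otimes q)x(1_n\otimes q)\|\qquad(x\in M_n(E)).
\]
Enlarging $q$ preserves this inequality, so we may take $q_i=1$ when
$\dim H_i<\infty$. By Smith's lemma, the cb-norm of a map into $M_n$ is the norm
of its $n$-th amplification. Hence $qxq\mapsto\al_0(x)$ is well defined on $qEq$
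and has cb-norm at most $1+\frac\e2$. Extend it to $\al:q\A^{**}q\to M_n$ with the
same cb-norm, and put $\be=(1+\frac\e2)^{-1}\be_0\al$.
\end{proof}

\begin{proposition}\label{upper}
Let $\A$, $E$ and $\e$ be as in Lemma \ref{compress}. There are a
finite-dimensional $C^*$-algebra $\B$, a complete contraction $\psi:\A^{**}\to\B$
and a map $\p:\B\to\A^{**}$ such that
\[
\psi\p=id_\B,\qquad\|\p\|_{cb}\le\ga,\qquad
\|\p\psi(x)-x\|\le\e\|x\|\quad(x\in E).
\]
\end{proposition}

\begin{proof}
Take $q$ and $\be$ from Lemma \ref{compress}, and let $G$ be the
finite-dimensional space $E+\be(q\A^{**}q)$. Define finite-rank projections $p_i$
and $l_i$ on $H_i$ by
\[
p_iH_i=q_iH_i+\mathrm{span}\,\pi_i(E)q_iH_i,\qquad
l_iH_i=q_iH_i+\mathrm{span}\,\pi_i(G)^*p_iH_i .
\]
Choose a projection $r_i$ orthogonal to $l_i$ with
$\rank r_i=\rank p_i-\rank q_i$. This is possible because either $H_i$ is
infinite-dimensional or $p_i=q_i=1$. The direct sums $p,l,r\in\A^{**}$ satisfy
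$q\le p$, $q\le l$ and
\begin{equation}\label{rel}
pxq=xq\quad(x\in E),\qquad py=pyl,\quad pyr=0\quad(y\in G).
\end{equation}
Since $p_i$ and $q_i+r_i$ have the same rank, the operator space $p\A^{**}(q+r)$ is
completely isometric to a finite-dimensional $C^*$-algebra $\B$, with which we
identify it. Define
\[
\psi(x)=px(q+r),\qquad\p(b)=b+\be(qbq)(1-q).
\]
By \eqref{rel} we have $\psi\p(b)=b+p\be(qbq)r=b$. For $x\in E$ we have
$\psi(x)=xq$, so that
\[
\p\psi(x)-x=(\be(qxq)-x)(1-q)
\]
has norm at most $\e\|x\|$.

It remains to estimate $\|\p\|_{cb}$. Represent $\A^{**}$ faithfully on a Hilbert
space $H$, and let $p,q,l,r$ act diagonally on $H^m$. Let $b\in M_m(\B)$ be a
contraction, so that $y=\be(qbq)\in M_m(G)$ is also a contraction. For a unit
vector $\xi\in H^m$ put
\[
s=\|(q+r)\xi\|,\qquad t=\|(l-q)\xi\|.
\]
The projections $q+r$ and $l-q$ are orthogonal, so $s^2+t^2\le1$. Using
$b=pb(q+r)$ and $py(1-q)=py(l-q)$, we obtain
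\begin{align*}
\|\p(b)\xi\|^2
&=\|b\xi\|^2+2\,\mathrm{Re}\langle b\xi,\,y(l-q)\xi\rangle+\|y(1-q)\xi\|^2\\
&\le s^2+2st+1\\
&\le(1+\ga^{-1})s^2+\ga t^2+1 .
\end{align*}
As $1+\ga^{-1}=\ga$, the last expression is at most $\ga+1=\ga^2$.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{T1}]
Let $\la>\ga$, and let $E\subseteq\A$ have dimension $d$. Choose an Auerbach basis
$x_1,\dots,x_d$ of $E$, and extend its coordinate functionals to norm one
functionals $f_1,\dots,f_d$ on $\A^{**}$. Apply Proposition \ref{upper} with
$\e<1/d$, and define $T:\A^{**}\to\A^{**}$ by
\[
T(x)=x+\sum_jf_j(x)(\p\psi(x_j)-x_j).
\]
Then $\|T-id\|_{cb}\le d\e$ and $T(E)\subseteq\p(\B)$. Thus
$\tilde F=T^{-1}\p(\B)$ contains $E$, and
\[
d_{cb}(\tilde F,\B)\le\ga\,\frac{1+d\e}{1-d\e}<\la
\]
for small $\e$. Theorem \ref{locref} completes the proof.
\end{proof}

\section{Unitaries and the lower estimate}

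In \S\S3--5 the algebra $\A$ is unital. By an $(E,\la)$-\emph{paving} we mean a
finite-dimensional $C^*$-algebra $\B$ together with maps $\psi:\A\to\B$ and
$\p:\B\to\A$ such that
\[
\|\psi\|_{cb}\le1,\qquad\|\p\|_{cb}\le\la,\qquad\psi\p=id_\B,\qquad
\p\psi|_E=id_E .
\]
If $\OL_\infty(\A)<\la$, then such a paving exists for every finite-dimensional
$E$, because $\B$ is injective. Note that $\|\p(b)\|\ge\|b\|$ for all
$b\in M_m(\B)$. We shall always write
\[
\nu=\la-\la^{-1}.
\]
Thus $\nu<1$ if and only if $\la<\ga$.

In the proof of \cite[Theorem 3.4]{JOR}, the image of an isometry is tested on a
column. For a unitary we can use a triangular matrix instead, and this gives the
sharp constant.

\begin{lemma}\label{defect}
Let $(\B,\psi,\p)$ be an $(E,\la)$-paving. Then
\begin{equation}\label{def}
\|1-\psi(u)^*\psi(u)\|\le\nu
\end{equation}
for every $m$ and every unitary $u\in M_m(\A)$ with entries in $E$.
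\end{lemma}

\begin{proof}
For scalars $t,c\ge0$ we have
\begin{equation}\label{tri}
\left\|\begin{bmatrix}t&c\\0&t\end{bmatrix}\right\|
=\frac c2+\sqrt{\frac{c^2}4+t^2}.
\end{equation}
This equals $1$ when $c=1-t^2$. Since $M_m(\B)$ is finite-dimensional, we can write
$\psi(u)=wh$ with $w$ unitary and $0\le h\le1$. Put $b=w(1-h^2)$. By \eqref{tri}
and functional calculus,
$\left[\begin{smallmatrix}\psi(u)&b\\0&\psi(u)\end{smallmatrix}\right]$
is a contraction. Applying $\p$ and multiplying on the left by $u^*$, we get
\[
\left\|\begin{bmatrix}1&y\\0&1\end{bmatrix}\right\|\le\la,
\qquad\mbox{where } y=u^*\p(b).
\]
Represent $M_m(\A)$ faithfully, and compress this matrix to $\C y\xi\oplus\C\xi$,
where $\xi$ is a unit vector which almost norms $y$. Then \eqref{tri} with $t=1$
gives $\|y\|\le\la-\la^{-1}$. Finally, $\|1-h^2\|=\|b\|\le\|\p(b)\|=\|y\|$.
\end{proof}

The next proposition completes the proof of Theorem \ref{T1}.

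\begin{proposition}\label{propinf}
If $\A$ contains two isometries with orthogonal ranges, then
$\OL_\infty(\A)\ge\ga$.
\end{proposition}

\begin{proof}
Let $\la>\OL_\infty(\A)$. For every $N$ there are isometries $s_1,\dots,s_N\in\A$
with orthogonal ranges. Take an $(E,\la)$-paving, where $E$ contains the entries of
the unitaries
\[
u_j=\begin{bmatrix}s_j&1-s_js_j^*\\0&s_j^*\end{bmatrix}.
\]
The row $[\psi(s_1)\ \cdots\ \psi(s_N)]$ is a contraction. So if $\tau$ is a
tracial state on $\B$, then $\tau(\psi(s_j)^*\psi(s_j))\le1/N$ for some $j$. The
$(1,1)$ entry of $1-\psi(u_j)^*\psi(u_j)$ is $1-\psi(s_j)^*\psi(s_j)$, and Lemma
\ref{defect} yields $1-1/N\le\nu$. Hence $\nu\ge1$.
\end{proof}

\section{Quasi-diagonality}

When $\nu$ is close to $1$, a map satisfying \eqref{def} may be far from
multiplicative. We show that it nevertheless has an almost multiplicative part
which dominates the rest.

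We use Haagerup's theorem \cite[Theorem 3.1]{Ha} that a nuclear $C^*$-algebra has a
virtual diagonal in the weak$^*$ closed convex hull of
$\{a\otimes a^*:\|a\|\le1\}$. By Mazur's theorem, followed by the normalization
$a_j\mapsto(\sum_ka_ka_k^*)^{-1/2}a_j$, this has the following consequence for
unital $\A$. For every finite set $\F\subseteq\A$ and $\e'>0$ there are
$a_1,\dots,a_N\in\A$ with
\begin{equation}\label{diag}
\sum_ja_ja_j^*=1,\qquad
\Big\|\sum_j(xa_j\otimes a_j^*-a_j\otimes a_j^*x)\Big\|_\wedge<\e'\quad(x\in\F),
\end{equation}
where $\|\cdot\|_\wedge$ is the Banach space projective tensor norm. Averaging with
such elements is a familiar device in perturbation theory; see \cite{CSSWW}.

\begin{lemma}\label{structure}
Let $\A$ be unital and nuclear, let $0\le\nu<1$, and put
$\de=\frac12(1-\sqrt\nu)$. For every finite set $\F\subseteq\A$ and $\e>0$ there is
a finite-dimensional subspace $E\subseteq\A$ with the following property. Let
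$\psi:\A\to M_n$ be a complete contraction which satisfies \eqref{def} for all
unitary matrices with entries in $E$. Then there are a unital completely positive
map $\rho:\A\to M_n$, a map $\theta:\A\to M_n$ and invertible $R,S\in M_n$ such that
\[
\|\theta\|_{cb}\le(1-\de)^{1/2},\qquad
\|R^{\pm1}\|,\ \|S^{\pm1}\|\le\de^{-1/2},
\]
and, for $x,y\in\F$,
\[
\|\rho(xy)-\rho(x)\rho(y)\|<\e,\qquad\|\psi(x)-R(\rho(x)+\theta(x))S\|<\e .
\]
\end{lemma}

\begin{proof}
Choose a row $a=[a_1\ \cdots\ a_N]$ as in \eqref{diag}. The number $\e'$ will be
specified at the end, and depends only on $\F$, $\e$ and $\de$. The matrix
\[
v=\begin{bmatrix}a&0\\1_N-a^*a&a^*\end{bmatrix}\in M_{N+1}(\A)
\]
is unitary. Let $E$ be the span of the products $v_{ij}v_{kl}^*$ formed from its
entries.

By \cite[Theorem 8.4]{Pa} we can write $\psi(x)=V^*\pi(x)W$, where $\pi$ is a unital
representation on a Hilbert space $H$ and $V,W:\C^n\to H$ are isometries. Enlarging
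$H$, we may assume that $\ker V^*\ne0$. If $u$ is a unitary matrix over $E$, then
\eqref{def} says that
\begin{equation}\label{angle}
\|(1-VV^*)\pi(u)W\|\le\sqrt\nu ,
\end{equation}
where $V$ and $W$ act diagonally. For a scalar unitary $w=[w_{kl}]\in M_m(M_N)$, the
matrix $[v(w_{kl}\oplus\de_{kl})v^*]_{k,l}$ is a unitary over $E$, and
$x_w=[aw_{kl}a^*]_{k,l}\in M_m(\A)$ is one of its corners. (Here $\de_{kl}$ is the
Kronecker symbol.) So \eqref{angle} holds with $x_w$ in place of $u$.

\smallskip
\emph{Step 1: separating $W\C^n$ from $\ker V^*$.}
Let ${\mathcal C}$ be the convex set of trace one operators
$\sum_j\pi(a_j)^*d\,\pi(a_j)$, where $d$ runs over the finite-rank density
operators supported in $W\C^n$. Define ${\mathcal C}'$ in the same way with
$\ker V^*$ in place of $W\C^n$. Elements of ${\mathcal C}$ and ${\mathcal C}'$ can
be written as $PP^*$ and $QQ^*$, where $P,Q:\C^m\otimes\C^N\to H$ are given by
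\[
P(e_l\otimes e_j)=\pi(a_j)^*\xi_l,\qquad Q(e_k\otimes e_i)=\pi(a_i)^*\eta_k
\]
for some unit vectors $\xi\in(W\C^n)^m$ and $\eta\in(\ker V^*)^m$. The entries of
$Q^*P$ are $\langle\pi(a_ia_j^*)\xi_l,\eta_k\rangle$. Its trace norm is therefore
\[
\|Q^*P\|_1=\sup_w|\langle\pi(x_w)\xi,\eta\rangle|\le\sqrt\nu .
\]
The Powers--St{\o}rmer inequality $\|d^{1/2}-d'^{1/2}\|_2^2\le\|d-d'\|_1$ \cite{PS}
now gives
\[
\|PP^*-QQ^*\|_1\ge2-2\Tr\big((PP^*)^{1/2}(QQ^*)^{1/2}\big)
\ge2-2\|Q^*P\|_1\ge4\de .
\]
By the Hahn--Banach theorem there are a self-adjoint contraction $T$ on $H$ and
$t\in[-1,1]$ such that $\Tr(T\,\cdot)\ge t+2\de$ on ${\mathcal C}$ and
$\Tr(T\,\cdot)\le t-2\de$ on ${\mathcal C}'$. The self-adjoint contraction
\[
G=\frac12\Big(\sum_j\pi(a_j)T\pi(a_j)^*-t\Big)
\]
satisfies $\|[G,\pi(x)]\|<\e'$ for $x\in\F$, and
\begin{equation}\label{sign}
\begin{aligned}
\langle G\xi,\xi\rangle&\ge\de\|\xi\|^2&&(\xi\in W\C^n),\\
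\langle G\eta,\eta\rangle&\le-\de\|\eta\|^2&&(\eta\in\ker V^*).
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: a spectral gap.}
Let $e$ and $e'$ be the spectral projections of $G$ for $(-\de,1]$ and $[\de,1]$.
By \eqref{sign}, $V^*$ is injective on $eH$ and $e'$ is injective on $W\C^n$. Thus
$n\le\rank e'\le\rank e\le n$. It follows that $e=e'$ has rank $n$ and that the
spectrum of $G$ lies in $\Sigma=[-1,-\de]\cup[\de,1]$.

\smallskip
\emph{Step 3: the factorization.}
Put $W_1=|G|^{1/2}W$ and $V_1=|G|^{-1/2}V$. By \eqref{sign},
\[
\|eW_1\xi\|^2-\|(1-e)W_1\xi\|^2\ge\de\|\xi\|^2\ge\de\|eW_1\xi\|^2
\qquad(\xi\in\C^n).
\]
Hence $S=eW_1:\C^n\to eH$ is an invertible contraction with
$\|S^{-1}\|\le\de^{-1/2}$, and $C=(1-e)W_1S^{-1}$ has norm at most $(1-\de)^{1/2}$.

Every $\zeta\in\ker V_1^*=|G|^{1/2}\ker V^*$ satisfies
$\|e\zeta\|\le\|(1-e)\zeta\|$, again by \eqref{sign}. Therefore
$R=V_1^*|_{eH}:eH\to\C^n$ is injective, and so invertible. Put
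$D=R^{-1}V_1^*(1-e)$. For $\zeta\in(1-e)H$ we have $\zeta-D\zeta\in\ker V_1^*$,
whence $\|D\|\le1$. Moreover $\|R\|\le\de^{-1/2}$, and
\[
1\le V_1^*V_1=R(1+DD^*)R^*\le2RR^*
\]
shows that $\|R^{-1}\|\le\sqrt2\le\de^{-1/2}$.

Identify $eH$ with $\C^n$, and let $\rho(x)=e\pi(x)e$ and $\theta(x)=D\pi(x)C$. Then
\[
R(\rho(x)+\theta(x))S
=V^*|G|^{-1/2}\big(e\pi(x)e+(1-e)\pi(x)(1-e)\big)|G|^{1/2}W .
\]
The operators $e$ and $|G|^{1/2}$ are obtained from $G$ by fixed continuous
functions on $\Sigma$. By polynomial approximation, their commutators with
$\pi(\F)$ tend to $0$ with $\e'$, uniformly in $n$ and $\psi$. Both required
estimates thus hold if $\e'$ is small enough.
\end{proof}

Suppose now that $\OL_\infty(\A)<\la<\ga$. Consider the directed set of pairs
$i=(\F,\e)$, and fix an ultrafilter $\omega$ containing its tails. For each $i$ let
$E_i$ be spanned by $\F$ and the subspace given by Lemma \ref{structure}, and choose
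an $(E_i,\la)$-paving $(\B_i,\psi_i,\p_i)$. By Lemma \ref{defect}, we can apply Lemma
\ref{structure} to each matrix summand of $\B_i$. Taking direct sums, we obtain maps
$\rho_i,\theta_i:\A\to\B_i$ and elements $R_i,S_i\in\B_i$.

These induce maps $\psi,\rho,\theta$ from $\A$ into the $C^*$-ultraproduct
$\B_\omega=\prod_\omega\B_i$, and invertible elements $R,S\in\B_\omega$. The map
$\rho$ is a unital $*$-homomorphism, and
\begin{equation}\label{fact}
\psi(x)=R(\rho(x)+\theta(x))S,\qquad\|\theta\|_{cb}<1 .
\end{equation}
Since every element of $\A$ eventually belongs to $E_i$, we also have
\begin{equation}\label{below}
\|x\|\le\la\|\psi(x)\|\quad(x\in\A),\qquad
\psi(u)^*\psi(u)\ge1-\nu\quad(u\in\A\mbox{ unitary}).
\end{equation}
When $\B_\omega$ is represented on a Hilbert space, each of the three maps has the
form $V^*\pi(\cdot)W$. They therefore extend to normal maps on $\A^{**}$, and on
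$\B(\ell_2)\bar\otimes\A^{**}$. The extensions have the same cb-norms, are strongly
continuous on bounded sets, and still satisfy \eqref{fact}.

\begin{proposition}\label{faithful}
If $\la<2\cos\frac{2\pi}9$, then $\rho$ is injective.
\end{proposition}

\begin{proof}
Represent $\B_\omega$ faithfully and unitally, and put $s=(1-\nu)^{1/2}$. Let
$z\in\A^{**}$ be the central projection with $(\ker\rho)^{**}=z\A^{**}$, and let $u$
be a unitary of $z\A^{**}$. By \eqref{fact},
\[
f(\zeta)=\psi(1-z+\zeta u)=R\big(1+\theta(1-z+\zeta u)\big)S
\]
is invertible for $|\zeta|\le1$. So $f^{-1}$ is holomorphic near the closed unit
disc.

Let $|\zeta|=1$. The unitary $1-z+\zeta u$ is a strong limit of unitaries of $\A$,
so \eqref{below} gives $s\le|f(\zeta)|\le1$. Since $|t-s/t|\le1-s$ for
$t\in[s,1]$, the polar decomposition shows that
\[
\|f(\zeta)-s(f(\zeta)^{-1})^*\|\le1-s .
\]
We now argue as in the easy half of Nehari's theorem. The function $(f^{-1})^*$ has
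no Fourier coefficients of positive index, and the coefficient of $\zeta$ in $f$ is
$\psi(u)$. Hence $\|\psi(u)\|\le1-s$. By the Russo--Dye theorem and \eqref{below},
\[
\|x\|\le\la(1-s)\|x\|\qquad(x\in\ker\rho).
\]
Finally,
\[
s^2-(1-\la^{-1})^2=-\la^{-2}(\la^3-3\la+1)
\]
is positive for $1\le\la<2\cos\frac{2\pi}9$. Thus $\la(1-s)<1$, and $\ker\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The algebra $\rho(\A)$ is a non-zero quotient of $\A$, and so is nuclear. Its
inclusion into $\B_\omega$ therefore factors approximately through matrix algebras
by completely positive contractions. Completely positive contractions from matrix
algebras into $\B_\omega$ lift to $\prod_i\B_i$. Evaluating such lifts at suitable
indices $i$, we get maps on $\rho(\A)$ which are almost multiplicative and almost
isometric on a given finite set. Hence $\rho(\A)$ is quasi-diagonal. This proves
(i), and (ii) follows from Proposition \ref{faithful}.
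\end{proof}

\section{Inner quasi-diagonality}

We keep the notation of \S4, and assume that
\[
\OL_\infty(\A)<\la<\frac{1+\sqrt3}2 .
\]
In particular $\rho$ is injective. Given a non-zero $c\in\A$, choose for each $i$ a
summand $M_{n_i}$ of $\B_i$ on which $\rho_i(c)$ attains its norm. A superscript $c$
will denote composition with the projections onto these summands. We obtain maps
$\psi^c,\rho^c,\theta^c$ into $\prod_\omega M_{n_i}$, which acts faithfully on the
Hilbert space ultraproduct $K=\prod_\omega\C^{n_i}$. They satisfy \eqref{fact} with
the images of $R$ and $S$, and $\rho^c(c)\ne0$.

We shall use the maps $\p_i$ to show that $\rho^c$ shares two properties with
irreducible representations. The following lemma transfers information from
$\rho^c$ back to the pavings. Ranks take values in $\{0,1,\dots,\infty\}$.

\begin{lemma}\label{kernel}
Let $a\in\A$ be a positive contraction with $\rank\rho^c(a)\ge d$, where
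$d\in\{1,2\}$, and let $\e>0$. For every sufficiently large $m$ there is a
contraction $x\in M_m(\A)$ such that
\begin{itemize}
\item[(i)] $\rank\sigma(1-x^*x)\le\rank\sigma(a)$ for every irreducible
representation $\sigma$ of $\A$;
\item[(ii)] for $\omega$-almost all $i$ there are projections
$P,P'\in M_m(M_{n_i})\subseteq M_m(\B_i)$ of rank $d$ with $\|\psi_i(x)P\|<\e$ and
$\|P'\psi_i(x^*)\|<\e$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\in\A^{**}$ be the support projection of $a$, let $N$ be the backward shift on
$\ell_2$, and put
\[
v=1\otimes(1-p)+N\otimes p .
\]
Then $U=\rho^c(v)$ is a coisometry whose kernel has dimension at least $d$. Put
$T=U+\theta^c(v)$. Since $\|\theta^c(v)\|<1$, the operator $TU^*$ is invertible. The
map
\[
\xi\mapsto\xi-U^*(TU^*)^{-1}T\xi
\]
sends $\ker U$ into $\ker T$, and is injective there because $\ker U$ is orthogonal
to the range of $U^*$. By \eqref{fact}, $\dim\ker\psi^c(v)\ge d$. The same argument
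with $T=U+\theta^c(v^*)^*$ gives $\dim\ker\psi^c(v^*)^*\ge d$.

Let $N_m\in M_m$ and $v_m\in M_m(\A^{**})$ be the upper left $m\times m$ corners of
$N$ and $v$. There is a continuous path of contractions $g:[0,1]\to M_m$ with
\[
g(0)=1,\qquad g(1)=N_m,\qquad\rank(1-g(t)^*g(t))\le1 .
\]
Indeed, first join $1$ to the cyclic shift through unitaries, and then shrink the
corner entry to $0$. Put $x_{m,j}=g(a^{1/j})\in M_m(\A)$. If $\sigma(a)$ has finite
rank $r$, then $\sigma(x_{m,j})$ is the direct sum of $r$ matrices $g(t)$ and an
identity operator. So every $x_{m,j}$ satisfies (i).

In the strong$^*$ topology, $x_{m,j}\to v_m$ as $j\to\infty$, and $v_m\to v$ as
$m\to\infty$. Take $d$ orthonormal vectors in each of the two kernels found above,
and truncate them to their first $m$ coordinates. For large $m$, and then large $j$,
the truncations span $d$-dimensional subspaces of $K^m$ on which $\psi^c(x_{m,j})$
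and $\psi^c(x_{m,j}^*)^*$, respectively, have norm less than $\e$. Representing
orthonormal bases of these subspaces by orthonormal families in $(\C^{n_i})^m$ gives
(ii).
\end{proof}

A positive element $a\in\A$ is called \emph{abelian} if $\rank\sigma(a)\le1$ for all
irreducible representations $\sigma$. For $\la$ very close to $1$, a counterpart of
part (i) below appears in \cite[\S2]{E1}.

\begin{proposition}\label{prime}
The homomorphism $\rho^c$ has the following properties.
\begin{itemize}
\item[(i)] If $I$ and $I'$ are ideals with $I\cap I'=0$, then $\rho^c(I)=0$ or
$\rho^c(I')=0$.
\item[(ii)] If $a$ is abelian, then $\rank\rho^c(a)\le1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $x,P,P'$ be as in Lemma \ref{kernel}, with $i$ chosen so that also
$x\in M_m(E_i)$. Let $\sigma$ be an irreducible representation of $\A$. We can write
\[
\sigma\p_i(b)=X^*\pi(b)Y\qquad(b\in M_m(\B_i)),
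\]
where $\pi$ is a unital representation of $M_m(\B_i)$ and $\|X\|^2,\|Y\|^2\le\la$.
Since $\p_i\psi_i(x)=x$ and $\psi_i(x)^*\psi_i(x)\le1-P+2\e$, we have
\[
\sigma(x^*x)\le\la Y^*\pi(\psi_i(x)^*\psi_i(x))Y
\le\la\big(\la+2\la\e-Y^*\pi(P)Y\big).
\]
The same reasoning applies to $x^*$, $X$ and $P'$. With $\nu'=\nu+2\la\e$, we
conclude that
\begin{equation}\label{budget}
\begin{aligned}
Y^*\pi(P)Y&\le\nu'+\la^{-1}\sigma(1-x^*x),\\
X^*\pi(P')X&\le\nu'+\la^{-1}\sigma(1-x^*x).
\end{aligned}
\end{equation}

(i) Suppose that $a\in I$ and $a'\in I'$ are positive contractions on which $\rho^c$
is non-zero. Apply Lemma \ref{kernel} to both, with $d=1$ and the same $m$ and $i$.
Let $P$ be the first projection obtained for $a$, and $P'$ the second projection
obtained for $a'$. They have rank one in the same matrix algebra, so there is $b$
with $b^*b=P$ and $bb^*=P'$. Each irreducible $\sigma$ vanishes on $a$ or on $a'$.
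By Lemma \ref{kernel}(i) and \eqref{budget}, one of $\|\pi(P)Y\|^2$ and
$\|\pi(P')X\|^2$ is at most $\nu'$, while the other is at most $\la$. Hence
\[
1\le\|\p_i(b)\|^2=\sup_\sigma\|\sigma\p_i(b)\|^2\le\la\nu' .
\]
Letting $\e\to0$ gives $\la^2\ge2$, a contradiction.

(ii) Suppose that $a$ is an abelian contraction with $\rank\rho^c(a)\ge2$, and apply
Lemma \ref{kernel} with $d=2$. Let $\xi_1,\xi_2$ and $\eta_1,\eta_2$ be orthonormal
bases of the ranges of $P$ and $P'$. Then
\[
b=\tfrac12[\eta_k\xi_l^*]_{k,l}\in M_2(M_m(M_{n_i}))
\]
is a partial isometry of rank one, with $b^*b=\frac12[\xi_k\xi_l^*]_{k,l}$.

Fix $\sigma$. Identify the range of $\pi(P)$ with $L\oplus L$ in such a way that the
$\pi(\xi_k\xi_l^*)$ are the usual matrix units, and let $Y_1,Y_2$ be the components
of $\pi(P)Y$. Then
\[
\|\pi(b^*b)(Y\oplus Y)\|^2=\tfrac12\|Y_1Y_1^*+Y_2Y_2^*\| .
\]
For a unit vector $\zeta\in L$, consider the $\C^2$-valued operator
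$Z:h\mapsto(\langle Y_1h,\zeta\rangle,\langle Y_2h,\zeta\rangle)$. We have
$Z^*Z\le Y^*\pi(P)Y$ and $\rank Z^*Z\le2$. Moreover $\sigma(1-x^*x)$ is a positive
contraction of rank at most one. Compressing \eqref{budget} to the support of $Z^*Z$
and taking traces, we find
\[
\|Y_1^*\zeta\|^2+\|Y_2^*\zeta\|^2=\Tr Z^*Z\le2\nu'+\la^{-1}.
\]
Thus $\|\pi(b^*b)(Y\oplus Y)\|^2\le\nu'+\frac1{2\la}$. The same bound holds for
$\|\pi(bb^*)(X\oplus X)\|^2$. It follows that
\[
1\le\sup_\sigma\|\sigma\p_i(b)\|\le\nu'+\frac1{2\la}.
\]
Letting $\e\to0$ gives $\la-\frac1{2\la}\ge1$, that is, $\la\ge\frac{1+\sqrt3}2$.
This is again a contradiction.
\end{proof}

The rest of the argument follows the outline of Eckhardt's work. As in
\cite[\S5]{E1} we use Baire category in the primitive ideal space. As in \cite{E2}
we use Glimm's lemma, and treat separately the representations whose images contain
compact operators.

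We need Glimm's lemma in its matrix form (see \cite[\S1.7]{BO}). Let $H$ be
separable and infinite-dimensional, let $1\in\D\subseteq\B(H)$ be a separable
$C^*$-algebra, and let $\chi:\D\to M_n$ be completely positive and zero on
$\D\cap\K(H)$. Then there are operators $T_j:\C^n\to H$, tending weakly to $0$, such
that $T_j^*xT_j\to\chi(x)$ for all $x\in\D$. (This is usually stated for unital
$\chi$. In general, write $\chi=\chi(1)^{1/2}\chi'(\cdot)\chi(1)^{1/2}$ with $\chi'$
unital and completely positive on $\D/(\D\cap\K(H))$.)

For an operator $T$, let $\mu(T)$ be its distance from the operators of rank at most
one. If $T\ge0$ and $t\ge0$, then $\mu(T)\le t$ if and only if $\rank(T-t)_+\le1$.

\begin{lemma}\label{spatial}
Let $\D\subseteq\B(H)$ be a separable unital nuclear $C^*$-algebra acting
irreducibly. Let $\chi_k:\D\to M_{n(k)}$ be an asymptotically multiplicative and
asymptotically isometric sequence of unital completely positive maps. If
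$\K(H)\subseteq\D$, assume that $\mu(\chi_k(f))\to0$ for some rank one projection
$f$. Then for every finite $\F\subseteq\D$ and $\e>0$ there is a finite-rank
projection $P$ on $H$ satisfying \eqref{qd} in the identity representation.
\end{lemma}

\begin{proof}
We may assume that $H$ is infinite-dimensional. Let $\F'$ consist of $1$ and the
elements $x,x^*,x^*x,xx^*$ for $x\in\F$. We claim that, given $\e'>0$, for every
sufficiently large $k$ there is $T:\C^{n(k)}\to H$ with
\begin{equation}\label{approx}
\|\chi_k(x)-T^*xT\|<3\e'\qquad(x\in\F').
\end{equation}
This suffices. Indeed, $T^*T$ is then close to $1$, so up to a small further error
we may take $T$ to be an isometry. With $P=TT^*$, the number
\[
\|(1-P)xP\|^2=\|T^*x^*xT-(T^*x^*T)(T^*xT)\|
\]
is small for $x\in\F\cup\F^*$, and $\|PxP\|$ is close to $\|x\|$.

If $\D\cap\K(H)=0$, the claim is Glimm's lemma. Otherwise $\K(H)\subseteq\D$. By the
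Choi--Effros lifting theorem \cite{CE} there is a unital completely positive map
$\ell:\D\to\D$ which vanishes on $\K(H)$ and has $x-\ell(x)\in\K(H)$ for all $x$.
From a quasi-central approximate unit of $\K(H)$, choose a finite-rank positive
contraction $h$ such that
\[
\|x-h^{1/2}xh^{1/2}-(1-h)^{1/2}\ell(x)(1-h)^{1/2}\|<\e'\qquad(x\in\F').
\]
Let $Q$ be a finite-rank projection dominating $h$ and $f$. By the stability of
matrix units, the restrictions of $\chi_k$ to $\B(QH)$ are asymptotically equal to
$*$-homomorphisms. Since $\|\chi_k(f)\|\to1$ and $\mu(\chi_k(f))\to0$, these
homomorphisms eventually have multiplicity one. So for large $k$ there is an
isometry $u:QH\to\C^{n(k)}$ such that $T_0=h^{1/2}u^*$ satisfies
\[
\|\chi_k(h^{1/2}xh^{1/2})-T_0^*xT_0\|<\e'\qquad(x\in\F').
\]
Apply Glimm's lemma to $x\mapsto\chi_k((1-h)^{1/2}\ell(x)(1-h)^{1/2})$, obtaining
$T_1,T_2,\dots$. Then $T_0^*xT_j\to0$ for all $x$, and $T=T_0+T_j$ satisfies
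\eqref{approx} for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The implications (i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv) are trivial,
and (ii) $\Rightarrow$ (iii) follows by the perturbation used at the end of \S2.
Assume (iv), and fix $\la$ as at the beginning of this section.

We may suppose that $\A$ is separable. To see this, start from any finite set
containing $1$. Choose subspaces $F_1\subseteq F_2\subseteq\cdots$ containing it,
each at cb-distance less than $\la$ from a finite-dimensional $C^*$-algebra, with
$F_j^*\cup F_jF_j\subseteq F_{j+1}$. The closure of their union is a separable unital
$C^*$-algebra $\A_0$, and $\OL_\infty(\A_0)\le\la$ by the same perturbation. If all
these $\A_0$ are strong NF, then so is $\A$. Since (iv) implies nuclearity, by
\cite[Theorem 4.5]{BK2} it remains to prove that a separable $\A$ satisfying (iv) is
inner quasi-diagonal.

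For $J\in\Prim(\A)$ let $\pi_J$ be an irreducible representation with kernel $J$. If
$b\ge0$, then $\rank\pi_J(b)\le1$ exactly when $J$ contains all commutators of
elements of $bAb$, where $A=\A$. This is a closed condition on $J$. Hence, for every
$a\ge0$, the function $J\mapsto\mu(\pi_J(a))$ is lower semicontinuous, as is
$J\mapsto\|\pi_J(a)\|$. Both functions depend on $a$ in a $1$-Lipschitz manner. Now
$\Prim(\A)$ is a second countable Baire space \cite[\S4.3]{Pe}, and a bounded lower
semicontinuous function is continuous off a meagre set. Thus there is a dense set
$\Omega\subseteq\Prim(\A)$ at whose points all these functions are continuous.

Fix $J\in\Omega$ and write $\pi=\pi_J$. We check that Lemma \ref{spatial} applies to
$\pi(\A)$. Let $O_1\supseteq O_2\supseteq\cdots$ be a base of open neighbourhoods of
$J$. Choose a non-zero $c_k$ in the ideal corresponding to $O_k$, and let $Z_k$ be
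the set of primitive ideals containing $\ker\rho^{c_k}$. Since $\rho^{c_k}(c_k)\ne0$,
the set $Z_k$ meets $O_k$. By Proposition \ref{prime}(i), it meets no open set
disjoint from $O_k$.

Let $x\in\A$ and $\e>0$. For large $k$, the function $J'\mapsto\|\pi_{J'}(x)\|$ stays
within $\e$ of $\|\pi(x)\|$ on $O_k$. The open set on which it exceeds
$\|\pi(x)\|+\e$ is then disjoint from $O_k$, and hence from $Z_k$. Its supremum over
$Z_k$ is $\|\rho^{c_k}(x)\|$, so
\begin{equation}\label{norms}
\lim_k\|\rho^{c_k}(x)\|=\|\pi(x)\|\qquad(x\in\A).
\end{equation}

Suppose that $\pi(\A)$ contains the compact operators, and let $f=\pi(a_0)$ be a rank
one projection, with $a_0\ge0$. By continuity, $\mu(\pi_{J'}(a_0))<\frac12$ on some
open neighbourhood of $J$. Let $I$ be the ideal corresponding to this neighbourhood.
The non-zero ideal $\pi(I)$ contains the compact operators, so $f=\pi(b)$ for some
positive $b\in I$. Then
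\[
a=2b(a_0-\tfrac12)_+b
\]
is abelian and $\pi(a)=f$. Proposition \ref{prime}(ii) gives
$\lim_\omega\mu(\rho_i^{c_k}(a))=0$ for every $k$.

By separability we can now choose indices $i(k)$ so that the maps
$\chi_k=\rho^{c_k}_{i(k)}$ are asymptotically multiplicative and, by \eqref{norms},
satisfy $\|\chi_k(x)\|\to\|\pi(x)\|$ for all $x\in\A$. In the case just considered we
also arrange that $\mu(\chi_k(a))\to0$. Composing the $\chi_k$ with a unital
completely positive lifting $\pi(\A)\to\A$ \cite{CE}, we obtain maps satisfying the
hypotheses of Lemma \ref{spatial}.

Finally, let $\F\subseteq\A$ be finite and $\e>0$. Since $\Omega$ is dense, there are
distinct $J_1,\dots,J_r\in\Omega$ with $\max_j\|\pi_{J_j}(x)\|>\|x\|-\frac\e2$ for
$x\in\F$. Let $P_j$ be given by Lemma \ref{spatial} for $\pi_{J_j}(\F)$ and
$\frac\e2$. The representations $\pi_{J_j}$ are irreducible and pairwise
inequivalent, so $P=\oplus_jP_j$ lies in the bicommutant of their direct sum. It
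satisfies \eqref{qd}, and $\A$ is inner quasi-diagonal.
\end{proof}

\section{Remarks and questions}

Let $s$ be the unilateral shift. The algebra $C^*(s\oplus s^*)$ and L.~Brown's
extension of $C({\mathbb R}P^2)$ by the compact operators are unital, nuclear and
quasi-diagonal, but not inner quasi-diagonal \cite[\S2]{BK2}. Eckhardt \cite{E1,E2}
showed that their invariants exceed $1$. By Theorem \ref{T3}, both invariants are at
least $\frac{1+\sqrt3}2>\sqrt\ga$. So there are stably finite unital nuclear
$C^*$-algebras with $\OL_\infty(\A)>\sqrt\ga$, which answers the second half of
\cite[Question 6.3]{JOR}.

The unit cannot be dispensed with in Theorem \ref{T2}, because the construction of
\S2 gives a smaller constant for stable algebras.

\begin{proposition}
If $\A$ is nuclear, then $\OL_\infty(\A\otimes\K(\ell_2))\le\sqrt2$.
\end{proposition}

\begin{proof}
We follow the proof of Proposition \ref{upper} for $\A\otimes\K(\ell_2)$. After
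compressing $\be$, at the cost of an arbitrarily small error on $E$, we may assume
that its range lies in some $\A\otimes M_N$. In each irreducible representation this
range annihilates an infinite-dimensional subspace. Choose $r_i$, still orthogonal to
$l_i$, with range in that subspace. Then $yr=0$ in the final estimate, and
\[
\|\p(b)\xi\|\le\|(q+r)\xi\|+\|(1-q-r)\xi\|\le\sqrt2 .
\]
The rest of the argument is unchanged.
\end{proof}

In particular
$\OL_\infty({\mathcal O}_2\otimes\K(\ell_2))<\OL_\infty({\mathcal O}_2)$, so the
invariant is not preserved by stabilization (compare \cite[Question 3.12]{E2}).

We have not determined the invariant of every unital nuclear algebra. For example,
the Toeplitz algebra ${\mathcal T}$ is not quasi-diagonal but has a commutative
quotient, and our results give only
\[
1.532\ldots=2\cos\tfrac{2\pi}9\le\OL_\infty({\mathcal T})\le\ga=1.618\ldots .
\]

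\begin{question}
Can $2\cos\frac{2\pi}9$ be replaced by $\ga$ in Theorem \ref{T2}{\rm(ii)}?
\end{question}

By Theorems \ref{T1} and \ref{T3}, the values of $\OL_\infty$ on unital nuclear
$C^*$-algebras lie in $\{1\}\cup[\frac{1+\sqrt3}2,\ga]$, and both $1$ and $\ga$
occur. We do not claim that the constant $\frac{1+\sqrt3}2$ is optimal.

\begin{question}
Is there a unital nuclear $C^*$-algebra with $1<\OL_\infty(\A)<\ga$?
\end{question}

\end{document}
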